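\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathbb M}
\newcommand{\E}{\mathbb E}
\newcommand{\ld}{\backslash}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Mlt}{Mlt}

\keywords{Automorphic loops, free loops, Moufang loops, Lie triple systems}
\subjclass[2020]{20N05, 17A40}

\begin{document}
\title{Free Automorphic Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that every automorphic loop has an abelian normal subloop with Moufang quotient. We then describe by explicit formulas the free automorphic loops and the free commutative automorphic loops: exactly in rank at most three, and modulo their elements of finite order in every rank.
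\end{abstract}
\maketitle

\section{Introduction}

A loop is a set $Q$ with a product and a unit element $1$ in which the translations $L_x\colon y\mapsto xy$ and $R_x\colon y\mapsto yx$ are bijective. The translations generate a group $\Mlt(Q)$, whose elements fixing $1$ are the \emph{inner mappings}. A loop is \emph{automorphic} if all its inner mappings are automorphisms. Groups and commutative Moufang loops are the classical examples.

Bruck and Paige \cite{BP} began the study of these loops in 1956. Osborn \cite{Os}, in the commutative case, and Kinyon, Kunen and Phillips \cite{KKP}, in general, proved that the diassociative ones are Moufang. Much of the later work concerns finite loops, which are solvable if they are commutative \cite{JKV,GKN} or of odd order \cite{KKPV}.

Less is known about the free objects, that is, about the identities that automorphic loops satisfy. Grishkov, Plaumann and Sabinina \cite{GPS} embedded the free automorphic \emph{Moufang} loop in the product of a free group and a free commutative Moufang loop. De Barros, Grishkov and Vojt\v{e}chovsk\'y \cite{BGV1,BGV2} constructed the free commutative automorphic loops with two generators and nilpotency class two and three. Other ranks and classes are the subject of \cite[Problem 4.9]{Vo}. Grishkov and P\'erez-Izquierdo \cite{GP} showed that commutative automorphic formal loops in characteristic zero are equivalent to certain Lie triple systems. They also found the free system on two generators and a Baker-Campbell-Hausdorff formula.

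Here we work with the loops themselves, and we assume neither commutativity, nilpotency nor finiteness. Two examples, together with groups, will account for all identities away from the primes $2$ and $3$.

Let $X$ be a set. Let $R$ be the ring of fractions $f/g$ with $f,g\in\Z[\varepsilon,\kappa,t_x\mid x\in X]$ and $g\equiv1$ modulo the $t_x$. Let $\M$ be the free $R$-module with basis $\{e_x\mid x\in X\}$, let $\ell$ be the linear form with $\ell(e_x)=t_x$, and define
\begin{equation}\label{eq:M}
u\circ v:=\frac{u+v+\varepsilon\,\ell(v)\,u}{1+\kappa\,\ell(u)\,\ell(v)}.
\end{equation}
We write $\M_0$ for the commutative case $\varepsilon=0$, $\kappa=1$. Next let $V$ be the free abelian group on $X$ and $\Lambda$ its exterior ring. Define $\E:=V\times\bigoplus_x\Lambda e_x$ with
\begin{equation}\label{eq:E}
(\xi,u)(\eta,v):=\bigl(\xi+\eta,\ (1+\xi\eta)u+(1-\xi\eta)v\bigr).
\end{equation}
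Finally, let $\Gamma$ be the free group on $X$.

Our main result is Theorem~\ref{thm:free}: \emph{the kernel of the natural homomorphism from the free automorphic loop on $X$ to $\Gamma\times\M\times\E$ is the set of elements of finite order, and these have orders of the form $2^i3^j$. For the free commutative automorphic loop the same holds with $\M_0\times\E$ and orders $3^j$. If $|X|\le3$, both homomorphisms are injective.}

Thus a computation with group words, rational functions and exterior forms decides whether an identity holds in all automorphic loops without elements of order $2$ or $3$. In particular, the derived subloop of such a loop is always a group. The kernel is nontrivial in large rank (Remark~\ref{rem:torsion}). We do not determine its structure, nor whether it contains elements of order $2$.

The proof rests on Theorem~\ref{thm:abelian}, which needs no hypothesis on torsion: \emph{every automorphic loop has an abelian normal subloop with Moufang quotient.} This theorem also settles the automorphic cases of \cite[Problem 4.14]{Vo} on congruence solvability.

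Several ideas come from earlier work. The embedding is modelled on that of Magnus \cite{Ma} for free metabelian groups. Formula \eqref{eq:E} is Bruck's construction of commutative Moufang loops \cite[Ch.~VIII]{Br}, read over $\Z$. Finite loops related to \eqref{eq:M} occur in \cite{Dr} and \cite{KKPV}. The identities for triple systems in \cite[Section 3]{GP} are infinitesimal forms of several statements in Sections~\ref{sec:three} and~\ref{sec:triple}, and they suggested those statements.

Section~\ref{sec:three} treats loops with two and three generators. Section~\ref{sec:triple} shows that every automorphic loop carries a triple product which is skew-symmetric and satisfies the Jacobi identity with no error terms. The abelian normal subloop is obtained in Section~\ref{sec:abelian} and the embedding in Section~\ref{sec:free}.

\subsection{Notation.} Throughout, $Q$ is an automorphic loop, maps act on the left, $x\ld y:=L_x^{-1}y$, and $\gen{Y}$ is the subloop generated by $Y$. We put
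\[
T_x:=L_x^{-1}R_x,\qquad \lambda(x,y):=L_{xy}^{-1}L_xL_y,\qquad \rho(x,y):=\lambda(x,y)^{-1},
\]
and define binary and ternary \emph{brackets} by
\[
T_xz=z\,[z,x],\qquad \rho(x,y)z=z\,[z,x,y].
\]
The derived subloop $Q'$ is generated by all brackets, the associator subloop $A(Q)$ by the ternary ones, and $I(Q)$ by those of the form $[y,x,x]$. These subloops are invariant under automorphisms, hence normal. Finally,
\[
W(x):=\{n\in Q\mid\lambda(x,n)=\Id\},
\]
so that $N(Q):=\bigcap_xW(x)$ is the middle nucleus.

\section{Automorphic loops with two and three generators}\label{sec:three}

\subsection{The subloop principle.}
Automorphic loops are power-associative and flexible, and the translations by powers of one element commute \cite{BP}. The inversion $J$ is an antiautomorphism \cite{JKNV}, so it normalizes $\Mlt(Q)$. A loop in which all $T_x$ and $\lambda(x,y)$ are automorphisms is automorphic \cite{JKNV}, and these maps then generate its inner mappings. For an automorphism $h$ we have $hT_xh^{-1}=T_{hx}$ and $h\lambda(x,y)h^{-1}=\lambda(hx,hy)$.

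The equation $[z,x,y]=1$ means $(xy)z=x(yz)$. When two variables are fixed, its solutions in the third are the fixed points of one of the inner mappings
\begin{equation}\label{eq:threemaps}
\lambda(x,y),\qquad R_{yz}^{-1}R_zR_y,\qquad R_z^{-1}L_x^{-1}R_zL_x .
\end{equation}
Hence they form a subloop, and the same is true for $[z,x]=1$. We call this the \emph{subloop principle} and often use it without mention. For instance, $W(x)$ and $\{x\mid n\in W(x)\}$ are subloops. Applying $J$, we see that $[z,x,y]=1$ if and only if $[x,z,y]=1$. Flexibility says that $\lambda(x,y)$ fixes $x$, that is, $[x,x,y]=1$.

Computing $L_xL_yL_z$ in two ways, and using $(xu)y=y(T_yx\cdot T_yu)$, we get
\begin{align}
\lambda(x,yz)\lambda(y,z)&=\lambda(xy,\lambda(x,y)z)\,\lambda(x,y),\label{eq:cocycle}\\
(xu)y&=(xy)\cdot T_y\lambda(y,x)u.\label{eq:move}
\end{align}
In particular $\lambda(x,yn)=\lambda(x,y)$ for $n\in N(Q)$.

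\subsection{Abelian normal subloops. Derivations.}

\begin{lemma}\label{lem:operators}
Let $M$ be a normal subloop of $Q$, let $P$ be a subloop of $Q$, and let $D$ be a normal subloop of $P$. Assume that any $m\in M$, $k\in D$ and $w\in P$ associate in every order. Then the following hold on $M$, for $x,y,z\in P$ and $k\in D$.
\begin{enumerate}
\item $\lambda(x,y)$ depends only on $xD$ and $yD$, and $T_{xk}=T_kT_x$.
\item If $P'\subseteq D$, then $\lambda(x,y)$ commutes with all $T_a$ and $\lambda(a,b)$ with $a,b\in P$, and $T_{[z,x,y]}=\Id$.
\end{enumerate}
The assumption holds with $D=M$ and $P=Q$ if $\lambda(m,m')=\Id$ for all $m,m'\in M$.
\end{lemma}
\begin{proof}
The maps $\lambda(w,k)$ and $\lambda(k,w)$ fix $M$ pointwise. So the first claim follows from \eqref{eq:cocycle}, with $z\in D$ and then with $y\in D$. Also
\[
m(xk)=(x\cdot T_xm)k=x(k\cdot T_kT_xm)=(xk)\cdot T_kT_xm.
\]
In (2), conjugation by $T_a$ or $\lambda(a,b)$ does not change the cosets of $x$ and $y$. Hence $T_{[z,x,y]}T_z=\rho(x,y)T_z\rho(x,y)^{-1}=T_z$ on $M$.

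For the last statement, the triples $(m,m',w)$ and $(w,m',m)$ associate. Using this, both $(mw)m'$ and $m(wm')=m(T_w^{-1}m'\cdot w)$ equal $w(T_wm\cdot m')$.
\end{proof}

We call a normal subloop $M$ \emph{abelian} if it is commutative and $\lambda(m,m')=\Id$ on $Q$ for all $m,m'\in M$. We write such an $M$ additively and regard it as a module for the inner mappings. On $M$ the operators $T_x$ and $\lambda(x,y)$ depend only on cosets of $M$, and
\begin{equation}\label{eq:product}
(xu)(yv)=(xy)\bigl(T_y\lambda(y,x)u+\lambda(x,y)v\bigr)\qquad(u,v\in M).
\end{equation}
So $Q$ is an abelian extension in the sense of \cite{SV}.

A \emph{derivation} is a map $\delta\colon Q\to M$ such that $x\mapsto x\,\delta(x)$ is an endomorphism. Equivalently,
\begin{equation}\label{eq:der}
\delta(xy)=T_y\lambda(y,x)\,\delta x+\lambda(x,y)\,\delta y.
\end{equation}
Then $\delta(xm)=\delta x+\delta m$ for $m\in M$, and $\delta(x^{-1})=-T_x^{-1}\delta x$. The preimage of a submodule under $\delta$ is a subloop.

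Let $f$ be a loop word with values in $M$ which is a derivation in each argument and vanishes when two arguments lie in $M$. Since endomorphisms commute with $f$, we have the \emph{Leibniz rule}
\[
\delta f(x,y,z)=f(\delta x,y,z)+f(x,\delta y,z)+f(x,y,\delta z).
\]

On $M$ we put $\alpha(x):=T_x-1$ and $\tau(x,y):=\rho(x,y)-1$. Then $[m,x,y]=\tau(x,y)m$ and $[m,x]=\alpha(x)m=-[x,m]$. In particular $x\mapsto\alpha(x)m$ is a derivation.

\subsection{Two generators.}
For $r,r'\in Q$ define
\[
\mathcal E(r,r'):=\{p\in Q\mid\lambda(p,p\ld r)=\lambda(p,p\ld r')\}.
\]
To study this set we use the maps $L(a,b):=L_aL_{a\ld b}L_a^{-1}$. For $g\in\Mlt(Q)$ the automorphism $L_{ga}^{-1}gL_a$ sends $a\ld b$ to $ga\ld gb$. Therefore
\begin{equation}\label{eq:Lab}
gL(a,b)g^{-1}=L(ga,gb),\qquad L(1,x)=L_x,\qquad L(x,1)=L_{x^{-1}}.
\end{equation}
Moreover $\lambda(p,p\ld r)=L_r^{-1}L(p,r)L_p$.

\begin{lemma}\label{lem:E}
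The set $\mathcal E=\mathcal E(r,r')$ is a subloop. If it contains $r$, then $r\ld r'\in W(w)$ for every $w\in\mathcal E$.
\end{lemma}
\begin{proof}
Put $g:=L_{r'}L_r^{-1}$. Then $p\in\mathcal E$ if and only if $L(p,r')z=gL(p,r)z$ for all $z$. By \eqref{eq:Lab},
\[
L(p,r)z=L_rR_{r\ld z}JL_r^{-1}(p).
\]
So $\mathcal E$ is the common fixed set of some elements of $\Mlt(Q)$. As $1\in\mathcal E$, these elements are automorphisms, and $\mathcal E$ is a subloop.

If $r\in\mathcal E$, then $g=L(r,r')$. Put $n:=r\ld r'$. Conjugating the equation $L(p,r')=L(r,r')L(p,r)$ by $L_r^{-1}$ gives $L(w,n)=L_nL_{w^{-1}}$ for all $w\in\mathcal E$. Conjugating again by $L_{w^{-1}}$ gives $L_{w^{-1}n}=L_{w^{-1}}L_n$.
\end{proof}

\begin{proposition}\label{prop:two}
For any $x,y\in Q$ and $w\in\gen{x,y}$ we have $\gen{x,y}'\subseteq W(w)$.
\end{proposition}
\begin{proof}
If an automorphism $h$ fixes $p$ and commutes with $\lambda(p,p\ld y)$, then $p\in\mathcal E(y,hy)$. Since $\lambda(p,p\ld y)$ fixes $p$, this applies to all products of $T_p$, $L_{p^{-1}}L_p$ and $\lambda(p,p\ld y)$.

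For $p=x$, the maps $L_{x^{-1}}L_x$ and $L_{x^{-1}}L_xT_x$ send $y$ to $y_1:=x^{-1}(xy)$ and $y_2:=x^{-1}(yx)$. For $p=yx$ we have $L(p,y)=L_yL_{x^{-1}}L_y^{-1}$, so
\[
\lambda(p,p\ld y)=L_{x^{-1}}L_y^{-1}L_p,\qquad \lambda(p,p\ld y)T_p=L_{x^{-1}}L_y^{-1}R_p.
\]
These maps also send $y$ to $y_1$ and $y_2$. Thus $\mathcal E(y,y_i)$ contains $x$ and $yx$, hence $B:=\gen{x,y}$.

By Lemma~\ref{lem:E}, $y\ld y_i$ lies in the normal subloop $B_0:=B\cap\bigcap_{w\in B}W(w)$ of $B$. So in $B/B_0$ we have $xy=yx$ and $[y,x,x]=1$, and by symmetry $[x,y,y]=1$. By the subloop principle $B/B_0$ is an abelian group.
\end{proof}

\subsection{Three generators.}

\begin{theorem}\label{thm:three}
If an automorphic loop $P$ is generated by three elements, then $P'\subseteq N(P)$.
\end{theorem}
\begin{proof}
Put $N:=N(P)$ and let $(a,b,c)$ be any generating triple. By Proposition~\ref{prop:two} and flexibility, $[z,w,n]=1$ for $z,w\in\{a,b,c\}$ and $n\in\gen{a,b}'$. So $\gen{a,b}'\subseteq N$.

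It follows that in $P/N$ the maps $T_a$ and $L_{a^{-1}}L_a$ fix $a,b,c$ and are trivial. Thus $P/N$ is commutative. There $\lambda(a,b)$ fixes $a$ and $b$, and conjugation by $J$ gives $\lambda(a,b)=\lambda(a^{-1},b^{-1})$. Hence, in $P/N$,
\begin{align}
\lambda(a,(ab)^{-1})&=\lambda(a^{-1},ab)=L_b^{-1}L_a^{-1}L_{ab}=\rho(a,b),\label{eq:i}\\
\lambda(b,a)&=\lambda(b^{-1},a^{-1})=L_{ab}\,\rho(a,b)L_{ab}^{-1}=\rho(a,b),\label{eq:ii}\\
\lambda(a,bc)c&=\lambda(a,b)c.\label{eq:iii}
\end{align}
For the last equation, \eqref{eq:cocycle} reads $\lambda(a,bc)\lambda(b,c)=\lambda(a,b)\lambda(ab,c)$, and we evaluate it at $c$.

We also need an identity in $P$ itself. Fix $x$ and put $\rho_y:=\rho(x,y)$ and $\nu_z:=R_z^{-1}L_x^{-1}R_{xz}$. These inner mappings fix $x$, and
\[
(xy)w=x(y\cdot\rho_yw),\qquad w(xz)=x(\nu_zw\cdot z).
\]
With $y':=\nu_zy$ and $z':=\rho_yz$, the two orders of applying these rules give
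\[
L_x^{-2}\bigl((xy)(xz)\bigr)=y'\cdot\rho_{y'}z=\nu_{z'}y\cdot z'.
\]
The automorphism $\rho_y\rho_{y'}^{-1}=\rho_y\nu_z\rho_y^{-1}\nu_z^{-1}=\nu_{z'}\nu_z^{-1}$ sends $y'$ to $\nu_{z'}y$ and $\rho_{y'}z$ to $z'$. Therefore
\begin{equation}\label{eq:fix}
\rho(x,y)\lambda(x,\nu_zy)\quad\text{fixes $x$ and $(xy)(xz)$}.
\end{equation}

Now let $(x,p,r)$ generate $P$ and put $r':=\lambda(x,p)r$. We claim that $x\in\mathcal E(r,r')$. Take $y:=x\ld r$, and take any $z$ with $xz\in p^{-1}N\cup(pr)^{-1}N$. In $P/N$ we have $\nu_z=\rho(x,z)$, so \eqref{eq:i} and \eqref{eq:iii} give $\nu_zr\equiv r'$ modulo $N$. For all these $z$ the map in \eqref{eq:fix} is therefore the same, namely $\rho(x,x\ld r)\lambda(x,x\ld r')$. It fixes $x$ and every element of $(rp^{-1})N$ and $p^{-1}N$. These generate $P$, so the map is trivial and the claim follows.

The subloop $\mathcal E(r,r')$ depends only on $r$ and $r'N$. By \eqref{eq:i}--\eqref{eq:iii},
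\[
r'\equiv\lambda(p,(px)^{-1})r\equiv\lambda(x,pr)r\equiv\lambda\bigl(pr,((pr)x)^{-1}\bigr)r \pmod N.
\]
So the claim also gives $p,pr\in\mathcal E(r,r')$. Hence $\mathcal E(r,r')=P$, and $r\ld r'\in N$ by Lemma~\ref{lem:E}. Thus the generators of $P/N$ associate in every order, and $P/N$ is an abelian group.
\end{proof}

\section{The triple product of an automorphic loop}\label{sec:triple}

In this section $P$ is a subloop of $Q$ generated by three elements.

\subsection{Identities.}
Apply Lemma~\ref{lem:operators} in $P$ with $M=D=N(P)$. By Theorem~\ref{thm:three}, $A(P)$ lies in the center of the group $N(P)$. So $A(P)$ is an abelian normal subloop of $P$. The operators $T_x$ and $\lambda(x,y)$ on it commute and depend only on cosets of $P'$. Comparing $(xm)y=x(my)$ with \eqref{eq:product} shows that $\lambda(x,y)=\lambda(y,x)$ on $A(P)$.

\begin{proposition}\label{prop:identities}
The ternary bracket is a derivation $P\to A(P)$ in each argument. For all elements of $P$ and every derivation $\delta\colon P\to A(P)$,
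\begin{gather}
[x,y,z]=-[y,x,z],\qquad [x,y,z]+[y,z,x]+[z,x,y]=0,\label{eq:jacobi}\\
\delta[y,x]=\alpha(x)\delta y-\alpha(y)\delta x,\label{eq:dercomm}\\
\alpha(x)[p,q,y]=\alpha(y)[p,q,x],\qquad \tau(x,z)[p,q,y]=\tau(y,z)[p,q,x].\label{eq:symm}
\end{gather}
Moreover $\mu(x,y):=\rho(y,x)\lambda(x,y)$ sends $z$ to $z\,[x,y,z]$.
\end{proposition}
\begin{proof}
The associator $(x,y,z):=(x(yz))\ld((xy)z)$ equals $e\,[z,x,y]$, where $e:=\lambda(x,yz)\lambda(y,z)$. By \eqref{eq:cocycle}, $e$ is symmetric in $x,y,z$ as an operator on $A(P)$.

Write the second and third maps of \eqref{eq:threemaps} as $x\mapsto x\,\delta_1x$ and $y\mapsto y\,\delta_2y$. Then $\delta_1$ and $\delta_2$ are derivations, and \eqref{eq:product} gives
\[
[z,x,y]=\rho(y,z)T_{yz}\,\delta_1x=T_z\,\delta_2y.
\]
This proves the first assertion. Expanding $[xy,xy,z]=0$ gives skew-symmetry.

Applying $\delta$ to $yx=x(y[y,x])$ gives \eqref{eq:dercomm}. The derivation $\delta=[p,q,\cdot\,]$ vanishes on $P'$. So \eqref{eq:dercomm} and the Leibniz rule for $[y,x,z]$ give \eqref{eq:symm}.

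For the Jacobi identity put $x':=T_zx$ and $y':=T_zy$. We have $(xy)z=z(x'y')$, $yz=zy'$ and $xz=zx'$, so $(x,y,z)=(x,z,y')-(z,x',y')$. Cancelling $e$ and using \eqref{eq:dercomm},
\[
[z,x,y]=[y',x,z]-[y',z,x']=T_z[y,x,z]-\alpha(y)[z,x,z]-T_z[y,z,x].
\]
Since $\alpha(y)[z,x,z]=\alpha(z)[z,x,y]$, this is the Jacobi identity multiplied by $T_z$.

Finally, $z\ld\mu(x,y)z=[z,y,x]-[z,x,y]=[x,y,z]$.
\end{proof}

Define $\{z,p,q\}:=[z,p,q]\,[z,q,p]$, which is symmetric in $p$ and $q$. In $A(\gen{z,p,q})$ we have
\begin{gather}
\{z,p,q\}+\{p,q,z\}+\{q,z,p\}=0,\qquad \{p,z,p\}=-[z,p,p],\label{eq:braces}\\
3[z,p,q]=\{z,p,q\}-\{p,z,q\},\label{eq:cube}\\
[z,pq,pq]=\lambda(p,q)^2\bigl(T_q^2[z,p,p]+T_q\{z,p,q\}+[z,q,q]\bigr).\label{eq:polar}
\end{gather}
So the elements $\{z,p,q\}$ generate $I(Q)$, and the cube of every ternary bracket lies in $I(Q)$. The inner mapping $\mu(q,z)\rho(z,q)$ sends $p$ to $p\,\{z,p,q\}^{-1}$. Hence the subloop principle applies to $\{z,p,q\}=1$ in the variables $p$ and $q$.

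Identities in three variables, such as \eqref{eq:jacobi} and the formula for $\mu$, hold throughout $Q$. Let $M$ be an abelian normal subloop of $Q$. If two arguments of a bracket are fixed and all its values lie in $M$, then it is a derivation in the remaining argument: up to sign it is $z\mapsto z\ld hz$ for an inner mapping $h$. Likewise, if $I(Q)\subseteq M$, then $\{z,p,q\}$ is a derivation in $p$ and $q$, and by \eqref{eq:braces} also in $z$. For $m\in M$, \eqref{eq:jacobi} gives
\[
[x,y,m]=d(x,y)m,\qquad \{m,x,y\}=\sigma(x,y)m,\qquad \{x,m,y\}=-\tilde\tau(x,y)m,
\]
where
\begin{gather*}
d(x,y):=\tau(y,x)-\tau(x,y),\qquad \sigma(x,y):=\tau(x,y)+\tau(y,x),\\
\tilde\tau(x,y):=2\tau(x,y)-\tau(y,x).
\end{gather*}

\subsection{The subloops $W(x)$.}
We now study how $P$ acts on the rest of $Q$, so $W(x)$ is computed in $Q$. The set
\[
Z_P:=A(P)\cap\bigcap_{w\in P}W(w)
\]
is a submodule of $A(P)$. Membership in it can be tested on generators $w$ of $P$.

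\begin{lemma}\label{lem:W}
Let $P=\gen{x,y,z}$. We have:
\begin{enumerate}
\item $[n,q,q]\in Z_P$ for all $n\in P'$ and $q\in P$;
\item $hm\equiv m\pmod{Z_P}$ for all $m\in I(P)$ and all inner mappings $h$ of $P$;
\item $\{x,y,z\}\in W(x)$;
\item if $3[x,y,z]\in W(y)$, then $[z,y,y]\in W(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $v,w\in P$, Proposition~\ref{prop:two} gives
\[
[n,w,v]=[vn,w,vn]-[v,w,v]\in W(w).
\]
By the Jacobi identity $[n,w,v]=[n,v,w]$. So $U(w,v):=\{[n,w,v]\mid n\in P'\}$ is a submodule contained in $W(w)\cap W(v)$. In particular $U(q,qw)\subseteq W(q)\cap W(qw)\subseteq W(w)$. Expanding $[n,q,qw]$ shows that $[n,q,q]\in U(q,qw)+U(q,w)\subseteq W(w)$.

(2) By \eqref{eq:braces}, \eqref{eq:polar} and the derivation property of $\{\,,\,,\,\}$, the module $I(P)$ is generated by the elements $[y,x,x]$ with $(x,y,z)$ running over the generating triples. So let $m=[y,x,x]$.

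By Proposition~\ref{prop:two}, $\alpha(w)A(P)\subseteq W(w)$. By \eqref{eq:symm} and \eqref{eq:dercomm},
\[
\alpha(z)m=\alpha(x)[y,x,z]=\alpha(y)[z,x,x]+[[y,z],x,x].
\]
With (1) this gives $\alpha(z)m\in Z_P$. We may replace $z$ by $xz$ or $yz$. As $w\mapsto\alpha(w)m$ is a derivation, $\alpha(w)m\in Z_P$ for all $w\in P$.

Similarly, $\tau(u,v)m=\tau(x,v)[y,x,u]$ lies in $W(u)\cap W(v)\cap W(x)$. So it lies in $Z_P$ whenever $x,u,v$ generate $P$. Take $v\in\{z,xz,yz\}$ and $u\in\{y,xy,vy\}$. The derivation property, first in $u$ and then in $v$, gives $\tau(u,v)m\in Z_P$ for all $u,v\in P$.

(3) By (2) and \eqref{eq:polar}, $\{x,y,z\}\equiv[x,yz,yz]-[x,y,y]-[x,z,z]$ modulo $Z_P$. Each term lies in $W(x)$.

(4) Put $s:=\{x,y,z\}-[z,y,y]$. By (2), $s\equiv\{yx,y,z\}$ modulo $Z_P$, so $s\in W(yx)$. Also $\{x,y,z\}=3[x,y,z]+\{y,x,z\}\in W(y)$, so $s\in W(y)$. Hence $s\in W(x)$, and (3) finishes the proof.
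\end{proof}

For fixed $x$ we abbreviate
\[
g(u,v,y):=[u,v,[y,x,x]].
\]

\begin{lemma}\label{lem:transfer}
Let $x,y,u,v\in Q$ and $P=\gen{x,y,v}$.
\begin{enumerate}
\item The condition $g(u,v,y)=1$ is symmetric in $u,v,y$.
\item Let $m_1,m_2$ lie in the group generated by $Z_P$, $[y,x,x]$ and $[v,x,x]$. If $w\in P$ and $m_1-m_2\in W(w)$, then $\lambda(w,m_1)=\lambda(w,m_2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Symmetry in $u,v$ is clear. Put $m:=[y,x,x]$ and $m':=[v,x,x]$, and suppose $[u,v,m]=1$. As $m\in W(y)$, we get $[u,yv,m]=1$. Now $m+m'\equiv[yv,x,x]$ modulo $Z_P$, so $m+m'\in W(yv)$ and $[u,yv,m']=1$. As $m'\in W(v)$, we get $[u,y,m']=1$.

(2) Put $n:=m_1-m_2$. By part (1) and Lemma~\ref{lem:W}(1), $m,m'\in W(k)$ for all $k\in P'$. Hence $n\in W(m_2)\cap W(wm_2)$. Since $\lambda(w,m_2)$ fixes $n$, equation \eqref{eq:cocycle} for the triple $(w,m_2,n)$ gives the result.
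\end{proof}

\section{The subloop $I(Q)$ is abelian}\label{sec:abelian}

We first treat loops with four generators. A linear computation inside them will then give the general case.

\subsection{Four generators.}

\begin{lemma}\label{lem:central}
If $S=\gen{x,y,u,v}$, then $\gamma:=g(u,v,y)$ is central in $S$.
\end{lemma}
\begin{proof}
Each step below applies to every generating quadruple of $S$. Put $m:=[y,x,x]$ and $\theta:=\rho(v,m)$. Then $\theta u=u\gamma$, and $\theta$ fixes $x,y,v$. From this, \eqref{eq:move}, Lemma~\ref{lem:transfer}(2) and $g(v,u,y)=\gamma^{-1}$ we obtain
\begin{align}
g(wu,v,y)=\lambda(w,u)\gamma,\quad g(uw,v,y)&=T_w\lambda(w,u)\gamma &&(w=x,y,v),\label{eq:g1}\\
g(u,v,wy)&=\gamma &&(w=x,u,v).\label{eq:g2}
\end{align}

\emph{Step 1.} Let $w\in\gen{x,y}\cup\gen{x,v}$ and let $h$ be $T_w$ or $\rho(w,w)$. Write $hu=uj$, with $j\in\gen{w,u}'$. By Lemma~\ref{lem:W}(1), $[j,x,x]$ lies in $W(y)$ or in $W(v)$. So $\theta j=j$ by Lemma~\ref{lem:transfer}(1).

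By Proposition~\ref{prop:two} we have $L_u^{-1}hL_u=L_jh$. Thus $\theta$ commutes with both $h$ and $L_u^{-1}hL_u$. It follows that $h$ commutes with $L_{\theta u}L_u^{-1}$. Evaluating at $1$, we find that $h$ fixes $\varphi\gamma$, where $\varphi:=R_{u^{-1}}L_u$.

For $w=v$, the maps $h$ and $\varphi$ commute on $A(\gen{u,v,m})$, which contains $\gamma$. Hence $T_v$ and $\rho(v,v)$ fix $\gamma$. By symmetry so do $T_u$ and $\rho(u,u)$, and therefore $\varphi\gamma=\gamma$. We conclude that
\begin{equation}\label{eq:g3}
[\gamma,w]=[\gamma,w,w]=1\qquad\text{for } w\in\gen{x,y}\cup\gen{x,u}\cup\gen{x,v}.
\end{equation}
By \eqref{eq:g2} this also holds for $w=uy$. In particular $\gamma$ commutes with every element of $S$, and so do its images under inner mappings.

\emph{Step 2.} Put $\gamma':=g(y,v,u)$, $m':=[u,x,x]$ and $z:=yu$. As in the proof of Lemma~\ref{lem:transfer}, $m+m'\in W(z)$. Part (2) of that lemma and Step 1 give
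\[
[v,z,m]=[v,z,m'^{-1}]=T_{m'}^{-1}[v,z,m']^{-1}=[v,z,m']^{-1}.
\]
So $g(z,v,y)=g(z,v,u)^{-1}$. By \eqref{eq:g1} this says $\lambda(y,u)\gamma=\lambda(u,y)\gamma'^{-1}$, that is,
\[
\gamma'^{-1}=\mu(y,u)\gamma=\gamma\,[y,u,\gamma].
\]
Now replace $y$ by $uy$. Then $\gamma$ does not change, $\gamma'$ becomes $\lambda(u,y)\gamma'$, and $[y,u,\gamma]$ becomes $\lambda(u,y)[y,u,\gamma]$. Comparing the two equations gives $\lambda(u,y)\gamma=\gamma$, or $[\gamma,u,y]=1$.

\emph{Step 3.} By \eqref{eq:g2} we may replace $y$ in the last equation by $xy$, $uy$ or $vy$. So $[\gamma,u,b]=1$ for all $b\in S$, and by symmetry $[\gamma,v,b]=1$.

For $w=x,y$, equations \eqref{eq:polar} and \eqref{eq:g3} give $\{\gamma,u,w\}=1$, hence $[\gamma,w,u]=1$. By \eqref{eq:g1}, $\gamma=g(wu,v,y)$, so $[\gamma,wu,b]=1$ as well. The elements $u,v,xu,yu$ generate $S$. Thus every inner mapping of $S$ fixes $\gamma$.
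\end{proof}

\begin{proposition}\label{prop:four}
Let $S$ be an automorphic loop generated by four elements, and let $m\in I(S)$. We have:
\begin{enumerate}
\item $[a,b,m]$ is central and is multiplicative in $a$ and in $b$; so it is trivial if $a$ or $b$ lies in $S'$;
\item $m$ is central modulo $N(S)$;
\item if $P\subseteq S$ is generated by three elements, $k\in P'$ and $w\in P$, then $m,k,w$ associate in every order;
\item $m$ commutes with every ternary bracket, and $I(S)$ is an abelian normal subloop of $S$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Factor out the center of $S$, and then the middle nucleus of the quotient. By Proposition~\ref{prop:two} and Lemma~\ref{lem:central}, the element $[y,x,x]$ becomes trivial for every generating quadruple $(x,y,u,v)$.

Fix four generators and work in this quotient. By \eqref{eq:braces} and \eqref{eq:polar}, $\{z,p,q\}=1$ when $z,p,q$ are generators. Hence it holds for a generator $z$ and arbitrary $p,q$. By \eqref{eq:polar} again, $\{p\mid[z,p,p]=1\}$ is then a subloop, and it contains the generators. So $[z,p,p]=1$ for all $p$, and therefore for all $z$.

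Thus $[a,b,m]$ is central in $S$. It is multiplicative in $a$ because $\rho(b,m)$ is an automorphism, and in $b$ by skew-symmetry.

(2) For an inner mapping $h$, part (1) gives $[a,b,hm]=[h^{-1}a,h^{-1}b,m]=[a,b,m]$. So every $\mu(a,b)$ fixes $m\ld hm$.

(3) Let $P=\gen{p,q,r}$. Write $k=\omega(p,q,r)$ with $\omega$ in the derived subloop of the free loop. By (2), $k\equiv\omega(pm,q,r)$ modulo $N(S)$. Theorem~\ref{thm:three} gives $[pm,q,k]=1=[p,q,k]$, hence $[m,q,k]=1$. By symmetry in $p,q,r$ we get $[m,w,k]=1$ for all $w\in P$. Now use (1) and \eqref{eq:jacobi}.

(4) The first claim follows from (3) and Lemma~\ref{lem:operators}(2). Together with (1) it gives the second.
\end{proof}

\subsection{The general case.}

\begin{theorem}\label{thm:abelian}
In every automorphic loop $Q$, the subloop $I(Q)$ is an abelian normal subloop and $Q/I(Q)$ is a Moufang loop.
\end{theorem}
\begin{proof}
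The quotient is alternative, and alternative automorphic loops are Moufang \cite[Corollary 1]{KKP}.

Let $a,q,x,y\in Q$, $S:=\gen{a,q,x,y}$ and $I:=I(S)$. We compute in the module $I$, while $W(\cdot)$ refers to $Q$. Let $I_1$ be the submodule spanned by the elements $hm-m$, with $m\in I$ and $h$ an inner mapping of $S$. By Proposition~\ref{prop:four}(2), $I_1\subseteq N(S)$. Hence Lemma~\ref{lem:W}(4) gives
\[
\tau(r,r)I_1\subseteq W(x)\qquad\text{for all } r\in S.
\]
Let $I_x$ be the group generated by $I_1$ and the elements $[x,s,s]$, $s\in S$. By \eqref{eq:polar} it contains $\{x,a,q\}$. By Lemma~\ref{lem:W}(1), $\tau(r,r)I_x\subseteq W(x)$.

Since $\rho(r,r)$ is trivial on $S/I$, the operator $\tau(r,r)$ commutes with all inner mappings on $I$. So by \eqref{eq:polar}, $\sigma(r,s)m$ is congruent to $(\tau(rs,rs)-\tau(r,r)-\tau(s,s))m$ modulo $\sum_p\tau(p,p)I_1$. Therefore
\begin{equation}\label{eq:sigmaW}
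\sigma(r,s)I_x\subseteq W(x)\qquad\text{for all } r,s\in S.
\end{equation}

Now apply the derivation $\{x,\cdot\,,q\}$ to $[y,a,a]=-\{a,y,a\}$, and the derivation $[\,\cdot\,,a,a]$ to $\{x,y,q\}$. The Leibniz rule gives
\begin{align*}
-\tilde\tau(x,q)[y,a,a]&=\tau(a,a)\{x,y,q\}-\tilde\tau(y,a)\{x,a,q\},\\
\tau(a,a)\{x,y,q\}&=\sigma(y,q)[x,a,a]-\tilde\tau(x,q)[y,a,a]-\tilde\tau(x,y)[q,a,a].
\end{align*}
With $m:=[q,a,a]$ we deduce
\[
\tilde\tau(y,a)\{x,a,q\}=\sigma(y,q)[x,a,a]+\{x,m,y\}.
\]
The right side lies in $W(x)$ by \eqref{eq:sigmaW} and Lemma~\ref{lem:W}(3). Since $2\tilde\tau(y,a)-\sigma(y,a)=3d(a,y)$, a second use of \eqref{eq:sigmaW} gives
\[
3[a,y,\{x,a,q\}]\in W(x).
\]

By Proposition~\ref{prop:four}, $[u,v,\{w,a,q\}]$ is multiplicative in each of $u,v,w\in S$. It vanishes for $u=v$ and for $v=w$, so it is alternating. Hence
\[
[a,y,\{x,a,q\}]=-[x,y,\{a,a,q\}]=-[y,x,m].
\]
Thus $3[y,x,m]\in W(x)$, and Lemma~\ref{lem:W}(4) gives $[m,x,x]\in W(y)$. By Lemma~\ref{lem:transfer}(1),
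\[
\lambda\bigl([q,a,a],[y,x,x]\bigr)=\Id\quad\text{on } Q.
\]
The two arguments also commute, by Proposition~\ref{prop:four}(4). They are arbitrary generators of $I(Q)$, so the subloop principle completes the proof.
\end{proof}

\section{An embedding for free automorphic loops}\label{sec:free}

We say that $Q'$ \emph{centralizes} a normal subloop $M$ if any $n\in Q'$ and $m\in M$ commute, and associate in every order with every element of $Q$. We first prove an embedding under the hypothesis that $Q'$ centralizes $A(Q)$. We then show that this hypothesis holds modulo torsion.

\subsection{The loops $\M$ and $\E$.}
Consider the equation $u\circ v=w$ in $\M$, and put $s=\ell(u)$, $t=\ell(v)$, $r=\ell(w)$. Applying $\ell$ gives $t(1+\varepsilon s-\kappa rs)=r-s$. This determines $t$ from $u$ and $w$, and then $v=(1+\kappa st)w-(1+\varepsilon t)u$ is the unique solution. One solves for $u$ in the same way. So $\M$ is a loop with unit element $0$.

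Substitution in \eqref{eq:M} gives
\[
T_uw=w+\varepsilon\bigl(\ell(u)w-\ell(w)u\bigr),\qquad
\rho(u,v)w=w+\kappa\,\ell(v)\bigl(\ell(u)w-\ell(w)u\bigr).
\]
These maps are $R$-linear in $w$ and preserve $\ell$, so they are automorphisms. Since $w\circ n=w+n$ when $\ell(n)=0$, the second summands are $[w,u]$ and $[w,u,v]$.

The loop $\E$ is commutative, and
\[
[(\zeta,w),(\xi,u),(\eta,v)]=(0,\ \xi\eta\,w-\zeta\eta\,u-2\zeta\xi\,v).
\]
So each $\rho$ has the form $(\zeta,w)\mapsto(\zeta,cw+\zeta w_0)$ with $c$ an even unit, and such maps are automorphisms.

Thus $\M$, $\M_0$ and $\E$ are automorphic, and their derived subloops are abelian groups. They are torsion-free. Indeed $(\xi,u)^n=(n\xi,nu)$ in $\E$, and in $\M$ the $n$th power of $u$ is $nu$ plus terms of higher order in the $t_x$.

\subsection{The linear case.}

\begin{proposition}\label{prop:linear}
Let $Q$ be generated by $X$, and suppose that $Q'$ centralizes $A:=A(Q)$. Let $\pi\colon Q\to\M\times\E$ be a homomorphism with $\pi(x)=(e_x,(x,e_x))$ for $x\in X$. If $A$ has no elements of order $2$ or $3$, then $\pi$ is injective on $A$. For commutative $Q$, with $\M_0$ in place of $\M$, it suffices to exclude the order $3$. If $|X|\le3$, no hypothesis on orders is needed, and the first component of $\pi$ is injective on $A$.
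\end{proposition}
\begin{proof}
By Lemma~\ref{lem:operators}, the operators $T_z$ and $\lambda(z,w)$ on $A$ depend only on cosets of $Q'$. So the inner mappings generate a commutative ring $\mathcal R$ of operators on $A$. By \eqref{eq:der}, a function which is a derivation in two arguments and vanishes when they coincide is skew-symmetric in them.

\emph{Step 1. Clearing denominators.} Let $\mathcal R_0$ be the unital subring generated by all $\alpha(x)$ and $\tau(x,y)$ with $x,y\in X$. Let $\mathcal R_1\subseteq\mathcal R$ be the ring of fractions $rs^{-1}$ with $r,s\in\mathcal R_0$ and $s$ a unit of $\mathcal R$. Call $z\in Q$ \emph{rational} if there are $c_x\in\mathcal R_1$, almost all zero, with $\delta z=\sum_{x\in X}c_x\,\delta x$ for every derivation $\delta\colon Q\to A$.

If $z$ and $w$ are rational, then $\alpha(z)$ and $\tau(z,w)$ lie in $\mathcal R_1$, and so do $T_z^{\pm1}$ and $\lambda(z,w)^{\pm1}$. By \eqref{eq:der}, $zw$ and $z^{-1}$ are rational. So every coset of $Q'$ contains a rational element, and $\mathcal R=\mathcal R_1$.

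The module $A$ is generated by the ternary brackets of elements of $X$. It is therefore enough to show that $\pi$ is injective on the group $A_0$ spanned by the \emph{monomials}
\[
\alpha(x_1)\cdots\alpha(x_i)\,\tau(y_1,y_2)\cdots\tau(y_{2j-1},y_{2j})\,[p,q,r]
\]
with all letters in $X$.

\emph{Step 2. Binary brackets lie in the middle nucleus.} By Proposition~\ref{prop:two}, $d(x,y)\alpha(y)=0$, so $\lambda(x,y)\alpha(y)=\lambda(y,x)\alpha(y)$. Hence the proof of \eqref{eq:dercomm} is valid in $Q$. For $p,q,r,x\in Q$ put
\[
f=f(p,q,r,x):=[p,q,[r,x]]=\alpha(x)[p,q,r]-\alpha(r)[p,q,x].
\]
We claim that $f=0$. This is clear if $Q$ is commutative, and it follows from Theorem~\ref{thm:three} if $|X|\le3$.

In general $f$ is a derivation in each argument, and it is alternating by Theorem~\ref{thm:three}. Put $T:=T_x$. Expand $T[p,q,r]=[Tp,Tq,r[r,x]]$ using $\delta(Tp)=T\delta p-\alpha(p)\delta x$. This gives
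\[
\alpha(x)[p,q,r]+\alpha(p)[q,x,r]+\alpha(q)[x,p,r]+Tf=0.
\]
By the Jacobi identity the first three terms add up to $3f$, so $(3+T)f=0$. Replacing $x$ by $x^{-1}$ gives $(3T+1)f=0$. Hence $8f=0$, and $f=0$. Taking $r\in A$ we also get $\alpha(x)d(p,q)=0$.

\emph{Step 3. The factor $\M$.} Put $A_1:=\sum_{u,v\in X}d(u,v)A_0$. The Leibniz rule gives
\[
d(p,q)[a,b,c]=\tau(b,c)[p,q,a]-\tau(a,c)[p,q,b]+d(a,b)[p,q,c].
\]
Together with Step 2, this shows that modulo $A_1$ a monomial is symmetric in all its letters other than $p$ and $q$. Order $X$. By \eqref{eq:jacobi}, $A_0/A_1$ is spanned by the monomials in which $q$ is the least letter and $p>q$, taken up to the order of the remaining letters.

In $\M$ the group $A_1$ maps to zero. Such a monomial maps to
\[
\varepsilon^i\kappa^{j+1}\,t_{x_1}\cdots t_{x_i}\,t_{y_1}\cdots t_{y_{2j}}\,t_r\,(t_qe_p-t_pe_q).
\]
These elements are linearly independent over $\Z$: for given $i$, $j$ and multiset of letters, they involve distinct $e_p$. The same holds in $\M_0$, where $i=0$. So the kernel of $A_0\to\M$ is $A_1$. If $|X|\le3$, then $A_1=0$ by Theorem~\ref{thm:three}, and we are done.

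\emph{Step 4. The factor $\E$.} For $m\in A$ we have $[u,m,[v,p,p]]=0$. Lemma~\ref{lem:transfer}(1) gives $\tau(p,p)d(u,v)=0$, hence $\sigma(p,q)d(u,v)=0$. By Lemma~\ref{lem:W}(3), $\tilde\tau(u,p)d(u,v)=0$. Since $\tilde\tau+\sigma=3\tau$, we get $\tau(u,p)d(u,v)=0$. Therefore
\begin{equation}\label{eq:alt}
\Theta:=\tau(y_1,y_2)\cdots\tau(y_{2j-1},y_{2j})\,d(u,v)\quad\text{is alternating in all its letters}.
\end{equation}
The elements $\Theta[z,x,x]$ and $\Theta\{z,x,x'\}$ vanish for $z=v$. So they are alternating in the $n:=2j+3$ letters $y_1,\dots,y_{2j},u,v,z$.

Let $D^kV$ denote the divided powers of $V$, and write $\omega=y_1\cdots y_{2j}uvz\in\Lambda^nV$. We obtain an additive map $\Phi\colon D^2V\otimes\Lambda^nV\to A_1$, given on letters of $X$ by
\[
x^{(2)}\otimes\omega\mapsto\Theta[z,x,x],\qquad xx'\otimes\omega\mapsto\Theta\{z,x,x'\}.
\]
Consider the following part of the dual Koszul complex, which is exact over $\Z$:
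\[
D^3V\otimes\Lambda^{n-1}V\longrightarrow D^2V\otimes\Lambda^nV\stackrel{\partial}{\longrightarrow}V\otimes\Lambda^{n+1}V.
\]
By \eqref{eq:braces} and $[x,x,x]=0$, the map $\Phi$ kills the image of the first arrow.

In $\E$ the operator $\tau(x,y)$ is multiplication by $xy$. The elements $[z,x,x]$ and $\{z,x,x'\}$ become $3xz\,e_x$ and $3(xz\,e_{x'}+x'z\,e_x)$. So the $\E$-component of $\pi\Phi$ is $-6\partial$. By exactness, $\pi$ is injective on the sum over $n$ of the images of $\Phi$. This sum contains $3A_1$, by \eqref{eq:cube} and $\alpha(x)d(u,v)=0$. As $A$ has no elements of order $3$, $\pi$ is injective on $A_1$.
\end{proof}

\subsection{Reduction to the linear case.}

\begin{lemma}\label{lem:reduction}
Suppose that $I:=I(Q)$ has no elements of order $3$. Suppose also that
\begin{equation}\label{eq:star}
[m,w,n]=[n,w,m]=[m,k]=[m,k,k]=1
\end{equation}
for all $m\in I$, $w\in Q$, binary brackets $n$ and ternary brackets $k$. Then $K:=\{a\in A(Q)\mid a^3=1\}$ is a normal subloop, $A(Q/K)$ is isomorphic to a subgroup of $I$, and $(Q/K)'$ centralizes $A(Q/K)$.
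\end{lemma}
\begin{proof}
By Theorem~\ref{thm:abelian}, $I$ is abelian. We first show that $Q'$ centralizes $I$.

Let $k$ be a ternary bracket. By \eqref{eq:star}, $T_k$ and all $\lambda(k^i,k^j)$ are trivial on $I$. So $\delta(k^3)=3\delta k$ for every derivation $\delta\colon Q\to I$. The derivations $[m,w,\cdot\,]$ and $[\,\cdot\,,w,m]$ vanish on $k^3\in I$, hence on $k$. By \eqref{eq:star} they vanish on all of $Q'$. So elements of $I$, $Q'$ and $Q$ associate in every order. By Lemma~\ref{lem:operators}, each $\lambda(x,y)$ commutes on $I$ with all inner mappings.

Now expand $\{z,xp,yq\}$ by \eqref{eq:der} in the two possible orders. All terms agree except one, which gives $T_pT_q\{z,x,y\}=T_qT_p\{z,x,y\}$. So $T_p$ and $T_q$ commute on $I$. Since $T_pT_qT_p^{-1}=T_{[q,p]}T_q$ on $I$, binary brackets commute with $I$. Thus $Q'$ centralizes $I$.

Put $A:=A(Q)$. A free automorphic Moufang loop embeds in the product of a group and a commutative Moufang loop \cite{GPS}. The associator subloop of a commutative Moufang loop has exponent dividing $3$ \cite[Ch.~VIII]{Br}. Hence $A/I$ is commutative of exponent dividing $3$.

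For $b\in A$, the maps $a\mapsto[a,b]$ and $a\mapsto[a,b,b]$ send $A$ to its central subgroup $I$ and vanish on $I$. So they induce homomorphisms $A/I\to I$, which must be trivial. Thus $A$ is commutative and alternative, hence Moufang.

Cubing is therefore a homomorphism $A\to I$ with kernel $K$, and it commutes with inner mappings. For $n\in Q'$ the maps $T_n$, $\rho(n,w)$ and $\rho(w,n)$ are trivial on $I$, hence on $A/K$. By \eqref{eq:jacobi} this proves the lemma.
\end{proof}

\begin{theorem}\label{thm:free}
Let $X$ be any set.
\begin{enumerate}
\item Let $F$ be the free automorphic loop on $X$, and define $\pi\colon F\to\Gamma\times\M\times\E$ by $x\mapsto(x,e_x,(x,e_x))$. Then $\ker\pi$ is the set of elements of finite order of $F$, and each of them has order $2^i3^j$ for some $i,j$.
\item Let $F$ be the free commutative automorphic loop on $X$, and define $\pi\colon F\to\M_0\times\E$ by $x\mapsto(e_x,(x,e_x))$. Then $\ker\pi$ is the set of elements of finite order of $F$, and the order of each is a power of $3$.
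\end{enumerate}
If $|X|\le3$, then $F$ embeds in $\Gamma\times\M$ in the first case and in $\M_0$ in the second.
\end{theorem}
\begin{proof}
The targets are torsion-free, so $\ker\pi$ contains all elements of finite order. The group $F/A(F)$ is $\Gamma$ in (1). In (2) it is $V$, which is recovered from $\M_0$ by putting all $t_x=0$. Hence $\ker\pi\subseteq A(F)$. If $|X|\le3$, then $F'$ centralizes $A(F)$ by Section~\ref{sec:triple}, and the last assertion follows from Proposition~\ref{prop:linear}.

In general, let $I_0$ be the set of elements of the abelian group $I(F)$ whose order divides a power of $6$ in case (1), or a power of $3$ in case (2). It is a normal subloop. Put $Q:=F/I_0$.

Suppose that $Q$ satisfies \eqref{eq:star}, and let $K$ be as in Lemma~\ref{lem:reduction}. The kernel of $F\to Q/K$ consists of elements of the stated orders, so $\pi$ factors through $Q/K$. By Proposition~\ref{prop:linear}, the induced map is injective. So it remains to prove \eqref{eq:star}.

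If $|X|\le4$, then \eqref{eq:star} is contained in Proposition~\ref{prop:four}. Thus the theorem holds in rank four. In the free loop on $p,q,r,z$ put $n:=[p,q]$ and $k:=[p,q,r]$, and consider the words
\[
[z,r,n],\qquad [z,k,k],\qquad [z,k^3]\ld[z,k]^3,\qquad [n,r,z]\,[z,k].
\]
They are trivial in $\Gamma$ and in $\E$. They are trivial in $\M$ as well, because there $\ell(n)=\ell(k)=0$ and $[n,r,z]=\varepsilon t_zk=-[z,k]$. By the case of rank four, their orders divide a power of $6$, or of $3$ in case (2).

For arbitrary $X$, substitute elements of $Q$ for $p,q,r$ and an element $m\in I(Q)$ for $z$. The four values lie in $I(Q)=I(F)/I_0$, so they are trivial. Since $k^3\in I(Q)$, the third word gives $[m,k]^3=1$, hence $[m,k]=1$. The other three words now give the rest of \eqref{eq:star}.
\end{proof}

\subsection{Consequences.}

\begin{corollary}\label{cor:derived}
Let $Q$ be an automorphic loop without elements of order $2$ or $3$. Then $Q'$ is a group, and it centralizes $A(Q)$. If $Q$ is a commutative automorphic loop without elements of order $3$, then $Q'$ is an abelian normal subloop.
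\end{corollary}
\begin{proof}
Such a loop is a quotient of $F/\ker\pi\cong\pi(F)$ for a suitable free loop $F$. The derived subloop of $\pi(F)$ lies in the group $\Gamma'\times\M'\times\E'$, or in $\M_0'\times\E'$. It centralizes $A(\pi(F))$ by the proof of Theorem~\ref{thm:free}.
\end{proof}

\begin{corollary}
An identity holds in all automorphic loops without elements of order $2$ or $3$ if and only if its two sides have the same image under $\pi$. The same is true for commutative automorphic loops without elements of order $3$. For identities in at most three variables no restriction on orders is needed. All these questions are decidable.
\end{corollary}
\begin{proof}
The loop $\pi(F)$ is torsion-free, and every homomorphism from $F$ to a loop of the class considered factors through it. The operations of $\Gamma$, $\M$ and $\E$ are computable.
\end{proof}

A loop is \emph{congruence solvable} if it is obtained by finitely many abelian extensions \cite{SV}.

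\begin{corollary}
Every finitely generated solvable automorphic loop is congruence solvable. In particular, so is every automorphic loop of odd order.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:abelian} we may assume that $Q$ is Moufang. By \cite{GPS}, $Q$ is a quotient of a subloop of the product of a group and a finitely generated commutative Moufang loop. The latter is centrally nilpotent by the Bruck--Slaby theorem \cite[Ch.~VIII]{Br}. So $A(Q)$ lies in a finite term of the upper central series of $Q$, and $Q/A(Q)$ is a solvable group. Automorphic loops of odd order are solvable by \cite{KKPV}.
\end{proof}

\begin{remark}\label{rem:torsion}
The kernel of $\pi$ is nontrivial in every finite rank $n\ge7$. Otherwise the free commutative Moufang loop $C$ of rank $n$ would be a quotient of $\pi(F)$. On $A(C)$ we would have $\sigma=0$ and $3=0$, hence $\tau=d$. By \eqref{eq:alt}, a product of more than $n/2$ operators $\tau$ would vanish, and $C$ would have class at most $n/2+2$. But its class is $n-1$ \cite{Mb,Sm}.
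\end{remark}

\begin{remark}
The loop $\M_0$ explains the Baker-Campbell-Hausdorff formula of \cite{GP}. Take $X=\{1,2\}$, write $s=t_1$ and $t=t_2$, and extend scalars to $\mathbb Q[[s,t]]$. By the addition theorem for $\tanh$, the exponential map is $w\mapsto\frac{\tanh\ell(w)}{\ell(w)}\,w$. Hence
\[
\log(\exp e_1\circ\exp e_2)=e_1+e_2+\frac{t\tanh s-s\tanh t}{\tanh s+\tanh t}\cdot\frac{te_1-se_2}{st}.
\]
The first fraction is the generating function $\sum_{i,j\ge1}\beta_{i,j}s^it^j$ computed in \cite[Section 5]{GP}.
\end{remark}

\end{document}
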